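\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\NSW}{\mathrm{NSW}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\Var}{\mathrm{Var}}

\title{The adaptive complexity of Nash Social Welfare\\ with submodular valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that $\Theta(\log n/\log\log n)$ rounds of value queries are necessary and sufficient to approximate Nash Social Welfare within a constant factor for $n$ agents with submodular valuations. Our algorithm achieves the factor $5+\eta$ for any fixed $\eta>0$, and its number of rounds does not depend on the number of items. More generally, for every $\alpha$ between $5+\eta$ and $n$, the number of rounds needed for an $\alpha$-approximation is $\Theta(\log n/\log(\alpha\log n))$.
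\end{abstract}

\section{Introduction}

We study how many times the agents must be consulted before a set of items can be divided among them fairly and efficiently.

\paragraph{Nash Social Welfare in few rounds.}
There are $m$ indivisible items and $n$ agents. Agent $i$ has a monotone submodular valuation $v_i$, and a \emph{value query} asks for $v_i(S)$ for one set $S$. In each \emph{round}, an algorithm submits polynomially many queries and receives all the answers together. After the last round it outputs disjoint bundles $S_1,\dots,S_n$, whose quality is
\[
\NSW(S_1,\dots,S_n)=\Big(\prod_{i=1}^n v_i(S_i)\Big)^{1/n}.
\]
How many rounds are needed to come within a factor $\alpha$ of the best allocation?

\medskip
When the number of rounds is unrestricted, constant factors are known. Cole and Gkatzelis \cite{CG18} gave the first one for additive valuations. For submodular valuations, Garg, Kulkarni and Kulkarni \cite{GKK20} obtained a factor depending only on $n$. Garg, Husi\'c and V\'egh \cite{GHV21} obtained a constant for the subclass of Rado valuations, and Li and Vondr\'ak \cite{LV21} obtained the factor $380$ for the whole class. This was reduced to $4+\epsilon$ by local search \cite{GHLVV23}, and to $3.56+\epsilon$, even with unequal agent weights, by rounding a configuration LP \cite{BFHLZ25}. These constant-factor algorithms for submodular valuations are sequential: they take many small greedy steps, make one local improvement at a time, or call a separation routine repeatedly. Their analyses give only polynomial bounds on the number of rounds.

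Rounds of queries have been studied closely for other submodular problems, under the name \emph{adaptive complexity}. Balkanski and Singer \cite{BS18} considered maximizing one function on $N$ elements under a cardinality constraint. They showed that a constant factor can be achieved in $O(\log N)$ rounds and requires $\Omega(\log N/\log\log N)$ rounds. The factor $1-1/e-\epsilon$ was then achieved in $O_\epsilon(\log N)$ rounds \cite{BRS19a,EN19}, and in $O_\epsilon(\log^2N)$ rounds under a matroid constraint \cite{BRS19b,CQ19,ENV19}. The matroid case includes maximizing $\sum_i v_i(S_i)$, with $N=nm$. These guarantees do not carry over directly to a product, which vanishes as soon as one agent is neglected. Related lines of work concern parallel algorithms for fair division with additive valuations \cite{GP23}, and rounds of communication in combinatorial auctions \cite{DNO14,Ass17}. We are not aware of earlier bounds on the adaptive complexity of Nash Social Welfare beyond those implicit in the sequential algorithms.

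\paragraph{Our result and techniques.}
We determine the number of rounds up to a constant factor.

\begin{theorem}[Main Result]\label{thm:main}
Fix $\eta\in(0,1]$ and let $5+\eta\le\alpha\le n$. For Nash Social Welfare with $n$ agents and monotone submodular valuations, the following hold.
\begin{enumerate}
\item[(i)] There is a randomized polynomial-time $\alpha$-approximation algorithm that uses
\[
O\Big(\frac1{\eta^{3}}\cdot\frac{\log n}{\log(\alpha\log n)}\Big)
\]
rounds of value queries, for any number of items.
\item[(ii)] For all sufficiently large $n$, every randomized $\alpha$-approximation algorithm that makes polynomially many value queries needs $\Omega(\log n/\log(\alpha\log n))$ rounds.
\end{enumerate}
\end{theorem}

Thus the answer is $\Theta(\log n/\log\log n)$ for every constant $\alpha>5$. It stays the same if we settle for a factor polylogarithmic in $n$. For constant $\alpha$, the computation between the rounds can also be done in polylogarithmic parallel time. The price of this speed is the factor $5+\eta$, which is somewhat larger than the best sequential factors.

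The main new component is a way to run a continuous greedy process \cite{CCPV11} in $T=o(\log n)$ steps. With such long steps, a gradient measured at the current point says little about the gain from a step. A gradient measured at a point that dominates the whole step does give a lower bound on the gain, but that point has to be chosen before the step is known. We guess it using a weight for every agent--item pair, and we multiply the weight by a large factor whenever the guess was too small. Each pair can then be misjudged in only a small fraction of the steps. The counting argument is that of Clarkson's iterative reweighting \cite{Cla95}. A similar balance between the number of steps and the size of a multiplicative update saves a $\log\log$ factor for distributed vertex cover \cite{BCS17}. We choose each step by approximately solving an Eisenberg--Gale program \cite{EG59} with capacities. Its prices, averaged over the steps, certify that every agent is treated well after a single pass.

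To obtain an integral allocation we use known tools: reserving a matching and rematching it at the end \cite{GKK20,GHV21}, independent rounding analyzed through the Efron--Stein inequality \cite{LV21}, and the rematching lemma of \cite{GHLVV23}. The lower bound adapts the hidden layers of \cite{BS18} to many agents. We prove all of these steps in the form that we need.

\section{Preliminaries}

\paragraph{Valuations.}
We write $\cA$ for the set of $n$ agents and $\cG$ for the set of $m$ items. For a set function $v$, let $v(j)=v(\{j\})$ and $v(j\mid S)=v(S\cup\{j\})-v(S)$. All valuations satisfy $v(\emptyset)=0$ and are monotone and submodular, that is, $v(j\mid S)\ge v(j\mid S')\ge0$ whenever $S\subseteq S'$. In particular they are subadditive. For a vector $p$ indexed by items, $p(S)=\sum_{j\in S}p_j$.

\paragraph{Adaptive algorithms.}
An algorithm uses $r$ rounds if it makes its queries in $r$ batches, where each batch depends only on its random choices and on the answers to earlier batches. Let $\OPT$ be the optimal Nash Social Welfare and $\ALG$ that of the output. The algorithm is an $\alpha$-approximation if $\E[\ALG]\ge\OPT/\alpha$ on every instance. As usual, we allow coin flips of any prescribed bias.

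\paragraph{Poisson extension.}
For $y\in\RR_+^{\cG}$, let $R(y)$ contain each item $j$ independently with probability $1-e^{-y_j}$. The \emph{Poisson extension} of $v$ is $F(y)=\E[v(R(y))]$. It is the multilinear extension after a change of variables (see, e.g., \cite{DRY11}), and differentiating gives
\[
\partial_jF(y)=\E[v(j\mid R(y))].
\]

\begin{lemma}\label{lem:ext}
Let $F$ be the Poisson extension of a valuation $v$.
\begin{enumerate}
\item[(a)] If $y\le y'$, then $F(y)\le F(y')$ and $\nabla F(y)\ge\nabla F(y')\ge0$. Hence $F$ is concave in nonnegative directions, and $F(y/c)\ge F(y)/c$ for $c\ge1$.
\item[(b)] For every set $O$ there is a vector $a\in\RR_+^{O}$ with $a(O)=v(O)$ such that, for all $y$ and all sets $B$,
\[
v(O)\le F(y)+a(O\cap B)+\sum_{j\in O\setminus B}\partial_jF(y).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), couple the random sets so that $R(y)\subseteq R(y')$, and apply monotonicity and submodularity. The last claim follows from concavity and $F(0)=0$.

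For (b), order $O$ arbitrarily, let $O_{<j}$ be the items of $O$ that precede $j$, and put $a_j=v(j\mid O_{<j})$. For any set $R$,
\[
v(O)\le v(R\cup O)=v(R)+\sum_{j\in O}v(j\mid R\cup O_{<j}).
\]
Bound the $j$-th term by $a_j$ if $j\in B$, and by $v(j\mid R)$ otherwise. Then take the expectation over $R=R(y)$.
\end{proof}

\paragraph{Concentration.}
We use three standard facts; see \cite{BLM13}.
\begin{itemize}
\item (Hoeffding) The average of $N$ independent copies of a random variable in $[0,1]$ differs from its mean by more than $\delta$ with probability at most $2e^{-2N\delta^2}$.
\item (Chernoff) Let $X$ be binomial. If $\E X\le\mu$, then $\Pr[X\ge2\mu]\le e^{-\mu/3}$. If $\E X\ge\mu$ and $0<\delta<1$, then $\Pr[X\le(1-\delta)\mu]\le e^{-\delta^2\mu/2}$.
\item (Efron--Stein) If $X$ is a function of independent random variables, and $X^{(j)}$ is a function of all but the $j$-th of them, then $\Var[X]\le\sum_j\E[(X-X^{(j)})^2]$.
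\end{itemize}

\section{Our algorithm and analysis}

In this section we prove part (i) of Theorem~\ref{thm:main}. We fix the parameters
\[
\epsilon=\frac{\eta}{100},\qquad
\Lambda=\ln(\alpha\ln n),\qquad
T=\Big\lceil\frac{4\ln n}{\epsilon^{3}\Lambda}\Big\rceil .
\]
Algorithm~\ref{alg:main} uses $T+2$ rounds.

\begin{algorithm}[htbp]
\caption{Nash Social Welfare in $T+2$ rounds}\label{alg:main}
\begin{algorithmic}[1]
\State Query $v_i(j)$ for all $i\in\cA$ and $j\in\cG$ \Comment{1 round}
\State Let $\tau:\cA\to\cG$ be an injection with the largest product $\prod_iv_i(\tau(i))$
\State Reserve $\cH:=\tau(\cA)$ and let $\cG':=\cG\setminus\cH$
\State $z:=\textbf{ReweightedGreedy}(\cG')$ \Comment{$T$ rounds}
\State Independently for each $j\in\cG'$, put $j$ in at most one set $R_i$, with $\Pr[j\in R_i]=1-e^{-z_{ij}}$
\State Query $v_i(R_i\cup\{j\})$ for all $i\in\cA$ and $j\in\cH$ \Comment{1 round}
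\State Let $\phi:\cA\to\cH$ be a bijection with the largest product $\prod_iv_i(R_i\cup\{\phi(i)\})$
\State Give $R_i\cup\{\phi(i)\}$ to agent $i$, and assign any leftover items arbitrarily
\end{algorithmic}
\end{algorithm}

\paragraph{Phase I: Reserving a Matching.}
We set aside $n$ items. They will later compensate the agents who are unlucky in the rounding.

\paragraph{Phase II: The Reweighted Greedy Algorithm.}
We compute a fractional allocation $z$ of the other items, together with prices $p$ of total about $n$. Each agent values every set $O$ at most about $1+p(O)$ times as much as her share of $z$, up to a scaling factor that is close to $1$ when $\alpha$ is close to $5$. Almost all the rounds are spent here.

\paragraph{Phase III: Rounding.}
We round $z$ independently. The loss is at most a factor $2$ on average, provided that each agent may fall back on her favorite unreserved item.

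\paragraph{Phase IV: Rematching.}
Many agents may have the same favorite item, so they cannot all fall back on it. We show that a suitable matching of the reserved items is at least as good.

\subsection{Phase I: Reserving a Matching}

We may assume that $\OPT>0$. By subadditivity, every bundle of an optimal allocation then contains an item of positive value to its owner. So $\tau$ exists and $\prod_iv_i(\tau(i))>0$. It is a maximum-weight assignment for the weights $\ln v_i(j)$, with the pairs of value zero omitted. Let
\[
h_i=\max_{j\in\cG'}v_i(j),
\]
where $h_i=0$ if $\cG'$ is empty. From now on, $F_i$ is the Poisson extension of $v_i$ restricted to $\cG'$. For a vector $x$ indexed by $\cA\times\cG'$, we write $x_i$ for the part that belongs to agent $i$.

\subsection{Phase II: The Reweighted Greedy Algorithm}

We need three more parameters:
\[
W=\epsilon^2\alpha,\qquad \theta=\frac1{\epsilon T},\qquad K=\epsilon WT .
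\]
They satisfy
\begin{equation}\label{eq:par}
\theta\le\epsilon,\qquad WT\ge1,\qquad \ln(1+K)\ge1,\qquad \epsilon T\ln(1+K)\ge\ln n .
\end{equation}
Indeed, $\alpha\le n$ gives $\Lambda\le2\ln n$, so $T\ge2\epsilon^{-3}$, and the first three inequalities follow. For the last one, note that $K=\epsilon^3\alpha T\ge e^{\Lambda}/\Lambda\ge e^{\Lambda/2}$ and $\epsilon T\ge4\ln n/\Lambda$.

\paragraph{ReweightedGreedy($\cG'$).}
Start with $y^0=0$ and with weights $\omega_{ij}=1$ for all $i\in\cA$ and $j\in\cG'$. For $t=1,\dots,T$, do the following.
\begin{enumerate}
\item \emph{Probe.} Set $w^t_{ij}=W\omega_{ij}/\sum_{k\in\cA}\omega_{kj}$. In one round of queries, obtain estimates $d^t_{ij}\ge0$ such that
\begin{equation}\label{eq:est}
\partial_jF_i(y_i^{t-1}+w_i^t)-\frac{\epsilon h_i}{m}\ \le\ d^t_{ij}\ \le\ \partial_jF_i(y_i^{t-1}+w_i^t).
\end{equation}

\item \emph{Choose a step.} Let $\cA^t=\{i:d_i^t\ne0\}$ and
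\[
\cP^t=\Big\{x:\ 0\le x\le w^t,\quad \sum_{i\in\cA}x_{ij}\le\frac1T\ \text{ for all } j\in\cG'\Big\}.
\]
Find $x^t\in\cP^t$ such that the gains $g_i^t=d_i^t\cdot x_i^t$ are positive for $i\in\cA^t$, and
\begin{equation}\label{eq:pf}
\sum_{i\in\cA^t}\frac{d_i^t\cdot u_i}{g_i^t}\le(1+3\epsilon)n\qquad\text{for all }u\in\cP^t .
\end{equation}

\item \emph{Set prices.} For each $j\in\cG'$, let $p_j^t$ be the least $\lambda\ge0$ for which
\[
\sum_{i:\ d_{ij}^t>Tg_i^t\lambda}w_{ij}^t\le\frac1T .
\]

\item \emph{Reweight.} Let $B_i^t=\{j: d_{ij}^t>Tg_i^tp_j^t\}$. Multiply $\omega_{ij}$ by $1+K$ whenever $j\in B_i^t$.

\item \emph{Move.} Set $y^t=y^{t-1}+\theta w^t+(1-\theta)x^t$.
\end{enumerate}
Return $z=y^T/(1+\epsilon\alpha)$. For the analysis, let $p=\frac1T\sum_tp^t$.

\medskip
The price in step 3 is well defined. The sum is a right-continuous nonincreasing step function of $\lambda$. It vanishes for large $\lambda$, because $g_i^t=0$ only if $d_i^t=0$.

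\begin{theorem}\label{thm:frac}
ReweightedGreedy runs in polynomial time, uses $T$ rounds, and returns $z\ge0$ with $\sum_iz_{ij}\le1$ for all $j$. The prices satisfy $p(\cG')\le(1+3\epsilon)n$. With probability at least $1-\epsilon$, for all $i\in\cA$ and all $O\subseteq\cG'$,
\[
v_i(O)\le(1+8\epsilon)(1+\epsilon\alpha)\big(1+p(O)\big)F_i(z_i)+2\epsilon h_i .
\]
\end{theorem}

We first explain how steps 1 and 2 are carried out.

\paragraph{Estimating the gradient.}
For each agent $i$, draw $N=\lceil2m^2\epsilon^{-2}\ln(2nmT/\epsilon)\rceil$ independent copies $R$ of $R(y_i^{t-1}+w_i^t)$. Query $v_i(R)$ and $v_i(R\cup\{j\})$ for every copy and every $j\in\cG'$. These queries fit into one round. The marginals $v_i(j\mid R)$ lie in $[0,h_i]$. By Hoeffding's inequality, given the past, their average is within $\epsilon h_i/(2m)$ of the partial derivative, except with probability at most $\epsilon/(nmT)$. To obtain $d_{ij}^t$, subtract $\epsilon h_i/(2m)$ from the average and replace a negative result by $0$. With probability at least $1-\epsilon$, \eqref{eq:est} then holds for all $i,j,t$.

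\paragraph{Choosing the step.}
Condition \eqref{eq:pf} is an approximate optimality condition for maximizing $\sum_{i\in\cA^t}\ln(d_i^t\cdot x_i)$ over $\cP^t$. We reach it by the Frank--Wolfe method, which needs no queries.

\begin{lemma}\label{lem:step}
Let $C=WT/\epsilon=\epsilon\alpha T$. Step 2 can be implemented with at most $1+4C^2\epsilon^{-2}\ln C$ linear optimizations over $\cP^t$.
\end{lemma}

\begin{proof}
We omit the index $t$ from $w,d,g$ and $\cP$. Let $b=w/(WT)$, which lies in $\cP$. We keep $x$ in the convex set $\epsilon b+(1-\epsilon)\cP\subseteq\cP$, starting from $x=b$. Throughout this set, every $i\in\cA^t$ has
\begin{equation}\label{eq:range}
0<\epsilon\,d_i\cdot b_i\le d_i\cdot x_i\le WT\,d_i\cdot b_i .
\end{equation}
Given $x$ and its gains $g_i$, find $u\in\cP$ that maximizes the left side of \eqref{eq:pf}, and stop if \eqref{eq:pf} holds. Otherwise let $x'=\epsilon b+(1-\epsilon)u$ and $s_i=d_i\cdot x_i'/g_i-1$. Then $|s_i|\le C$ by \eqref{eq:range}, and
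\[
\sum_{i\in\cA^t}s_i\ge(1-\epsilon)(1+3\epsilon)n-n\ge\epsilon n .
\]
Replace $x$ by $x+\gamma(x'-x)$, where $\gamma=\epsilon/(2C^2)$. We have $\ln(1+s)\ge s-s^2$ for $s\ge-1/2$. So $\sum_{i\in\cA^t}\ln g_i$ increases by at least
\[
\gamma\epsilon n-\gamma^2C^2n=\frac{\epsilon^2n}{4C^2}.
\]
By \eqref{eq:range}, its total increase is at most $n\ln C$.
\end{proof}

A linear optimization over $\cP^t$ separates over the items. For each item, we sort the agents by their coefficients and fill their capacities $w_{ij}^t$ in that order.

\medskip
The analysis rests on three lemmas. The first says that the prices are low.

\begin{lemma}\label{lem:price}
For every $t$, we have $p^t(\cG')\le(1+3\epsilon)n$.
\end{lemma}

\begin{proof}
Suppose that $p_j^t>0$. By the minimality of $p_j^t$, the agents $i\in\cA^t$ with $d_{ij}^t\ge Tg_i^tp_j^t$ have total capacity $\sum_i w_{ij}^t>1/T$. So we can choose $0\le u_{ij}\le w_{ij}^t$, supported on these agents, with $\sum_iu_{ij}=1/T$. Then $\sum_{i\in\cA^t}d_{ij}^tu_{ij}/g_i^t\ge p_j^t$. For the items with $p_j^t=0$, set $u_{ij}=0$. Now $u\in\cP^t$, and the lemma follows from \eqref{eq:pf}.
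\end{proof}

For $j\notin B_i^t$, the price bounds the estimate: $d_{ij}^t\le Tg_i^tp_j^t$. The second lemma says that, for each pair $(i,j)$, this bound is available in almost all steps. This is where the number of rounds comes from.

\begin{lemma}\label{lem:rare}
For every agent $i$ and item $j$, there are at most $2\epsilon T$ steps $t$ with $j\in B_i^t$.
\end{lemma}

\begin{proof}
Fix $j$ and let $\Omega=\sum_k\omega_{kj}$, which is initially $n$. In step $t$, the agents $k$ with $j\in B_k^t$ have $\sum_kw_{kj}^t\le1/T$. Their weights $\omega_{kj}$ therefore sum to at most $\Omega/(WT)$. So the step multiplies $\Omega$ by at most $1+K/(WT)=1+\epsilon$.

If $j\in B_i^t$ in $c$ of the steps, then at the end $(1+K)^c=\omega_{ij}\le n(1+\epsilon)^T$. By \eqref{eq:par},
\[
c\le\frac{\ln n+\epsilon T}{\ln(1+K)}\le2\epsilon T.\qedhere
\]
\end{proof}

We measure the gradient at $y^{t-1}+w^t$, where an agent may be much better off than at $y^{t-1}$. Her \emph{excess} in step $t$ is
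\[
\xi_i^t=F_i(y_i^{t-1}+w_i^t)-F_i(y_i^{t-1})\ge0 .
\]
The third lemma shows that the term $\theta w^t$ in step 5 keeps the average excess small.

\begin{lemma}\label{lem:gain}
Assume \eqref{eq:est}, and let $Y_i=F_i(y_i^T)$. Then
\[
\frac1T\sum_{t=1}^T\xi_i^t\le\epsilon Y_i
\qquad\text{and}\qquad
\sum_{t=1}^Tg_i^t\le(1+2\epsilon)Y_i .
\]
\end{lemma}

\begin{proof}
By concavity in the direction $w_i^t$,
\[
F_i(y_i^{t-1}+\theta w_i^t)-F_i(y_i^{t-1})\ge\theta\xi_i^t .
\]
Since $x^t\le w^t$, the segment from $y_i^{t-1}+\theta w_i^t$ to $y_i^t$ lies below $y_i^{t-1}+w_i^t$. By Lemma~\ref{lem:ext}(a) and \eqref{eq:est}, the gradient of $F_i$ is at least $d_i^t$ on this segment. Hence
\[
F_i(y_i^t)-F_i(y_i^{t-1}+\theta w_i^t)\ge(1-\theta)g_i^t .
\]
Adding both inequalities over all $t$ gives $Y_i\ge\theta\sum_t\xi_i^t+(1-\theta)\sum_tg_i^t$. Both sums are nonnegative, $\theta T=1/\epsilon$, and $1/(1-\theta)\le1+2\epsilon$.
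\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frac}]
The running time and the number of rounds were established above. For every item,
\[
\sum_iy_{ij}^T\le T\Big(\theta W+\frac1T\Big)=\epsilon\alpha+1,
\]
so $\sum_iz_{ij}\le1$. The bound on $p(\cG')$ follows from Lemma~\ref{lem:price}.

Assume now that \eqref{eq:est} holds in all steps. Fix $i$ and $O$, and let $a$ be the vector that Lemma~\ref{lem:ext}(b) gives for $v_i$ and $O$. Apply that lemma at the point $y_i^{t-1}+w_i^t$ with $B=B_i^t$. Using $F_i(y_i^{t-1})\le Y_i$, \eqref{eq:est}, and the definition of $B_i^t$, we get
\[
v_i(O)\le Y_i+\xi_i^t+a(O\cap B_i^t)+\epsilon h_i+Tg_i^t\,p^t(O).
\]
With $\Delta=v_i(O)-Y_i-\epsilon h_i$ and $\ell_t=\xi_i^t+a(O\cap B_i^t)\ge0$, this reads
\begin{equation}\label{eq:round}
\Delta-\ell_t\le Tg_i^t\,p^t(O).
\end{equation}
The vector $a$ does not depend on $t$. So Lemmas~\ref{lem:rare} and~\ref{lem:gain} bound the average $\bar\ell=\frac1T\sum_t\ell_t$ by
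\begin{equation}\label{eq:loss}
\bar\ell\le\epsilon Y_i+2\epsilon v_i(O).
\end{equation}

We claim that
\begin{equation}\label{eq:cs}
\Delta-2\bar\ell\le p(O)\sum_tg_i^t .
\end{equation}
This is clear if $\Delta\le\bar\ell$, so let $\Delta>\bar\ell\ge0$. Every real $s\le\Delta$ satisfies $s/\sqrt\Delta\le\sqrt{\max\{s,0\}}$. Apply this with $s=\Delta-\ell_t$, use \eqref{eq:round}, and average over $t$. By the Cauchy--Schwarz inequality,
\[
\frac{\Delta-\bar\ell}{\sqrt\Delta}
\le\frac1T\sum_t\sqrt{Tg_i^t\,p^t(O)}
\le\sqrt{p(O)\sum_tg_i^t}.
\]
The left side is positive and its square is at least $\Delta-2\bar\ell$. This proves \eqref{eq:cs}.

Combining \eqref{eq:loss}, \eqref{eq:cs} and Lemma~\ref{lem:gain}, we obtain
\[
(1-4\epsilon)v_i(O)\le(1+2\epsilon)\big(1+p(O)\big)Y_i+\epsilon h_i .
\]
Since $\epsilon\le1/100$, we have $(1+2\epsilon)/(1-4\epsilon)\le1+8\epsilon$ and $\epsilon/(1-4\epsilon)\le2\epsilon$. Finally, $Y_i\le(1+\epsilon\alpha)F_i(z_i)$ by Lemma~\ref{lem:ext}(a).
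\end{proof}

\subsection{Phase III: Rounding}

Line 5 of Algorithm~\ref{alg:main} is well defined, because $\sum_i(1-e^{-z_{ij}})\le\sum_iz_{ij}\le1$. The sets $R_i$ are disjoint, and $R_i$ is distributed as $R(z_i)$. Let
\[
X_i=v_i(R_i),\qquad Z_i=\frac{F_i(z_i)}{\max\{X_i,h_i\}} .
\]
If $h_i=0$, then $F_i(z_i)=0$, and we set $Z_i=0$. The variance bound in the next proof is the one used in \cite{LV21}.

\begin{lemma}\label{lem:round}
For every fixed $z$ and every agent $i$, we have $\E[Z_i]\le2$.
\end{lemma}

\begin{proof}
Assume that $h_i>0$, and let $f=F_i(z_i)=\E[X_i]$. By submodularity, the differences $v_i(R_i)-v_i(R_i\setminus\{j\})$ lie in $[0,h_i]$ and their sum over $j$ is at most $X_i$. The Efron--Stein inequality therefore gives $\Var[X_i]\le h_if$.

Let $M=\max\{X_i,h_i\}$ and $\mu=\E[M]\ge f$. Since $M$ is a $1$-Lipschitz function of $X_i$, we also have $\Var[M]\le h_if$. Take expectations in the identity
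\[
\frac1M=\frac1\mu-\frac{M-\mu}{\mu^2}+\frac{(M-\mu)^2}{\mu^2M},
\]
and use $M\ge h_i$ in the last denominator. This gives $\E[f/M]\le f/\mu+f^2/\mu^2\le2$.
\end{proof}

\subsection{Phase IV: Rematching}

The next lemma is a form of the rematching lemma of Garg, Husi\'c, Li, V\'egh and Vondr\'ak \cite{GHLVV23}.

\begin{lemma}\label{lem:rematch}
Let $\pi$ be an injection from a subset of $\cA$ to $\cH$, and write $v_i(\pi(i))=0$ if $\pi(i)$ is undefined. Let $U_i=\max\{X_i,\,h_i,\,v_i(\pi(i))\}$. Then some bijection $\rho:\cA\to\cH$ satisfies
\[
\prod_{i\in\cA}\max\{X_i,v_i(\rho(i))\}\ge\prod_{i\in\cA}U_i .
\]
\end{lemma}

\begin{proof}
Let $\cA_0$ consist of the agents with $U_i=X_i$. Let $\cA_1$ consist of the other agents with $U_i=v_i(\pi(i))$, and let $\cA_2$ be the rest. Then $\pi$ is defined on $\cA_1$, and $U_i=h_i>0$ on $\cA_2$.

Draw an arc from $i\in\cA_1\cup\cA_2$ to $i'\in\cA_1$ if $\tau(i)=\pi(i')$. All in-degrees and out-degrees are at most one, and the agents of $\cA_2$ have in-degree zero. So the maximal walks that start in $\cA_2$ are disjoint paths.

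Consider one such path $i_1,\dots,i_k$. Modify $\tau$ by giving $i_1$ her best item in $\cG'$, and giving $i_l$ the item $\pi(i_l)=\tau(i_{l-1})$ for $l\ge2$. The result is again an injection. Since $\tau$ has the largest product, and this product is positive,
\[
\prod_{l=1}^kv_{i_l}(\tau(i_l))\ \ge\ h_{i_1}\prod_{l=2}^kv_{i_l}(\pi(i_l))\ =\ \prod_{l=1}^kU_{i_l}.
\]
Set $\rho=\tau$ on all these paths, and $\rho=\pi$ on the remaining agents of $\cA_1$. No item is used twice: if $\pi(i')=\tau(i)$ with $i'\in\cA_1$ and $i$ on a path, then $i'$ is on the same path. Give the unused items of $\cH$ to the agents of $\cA_0$ arbitrarily. Every agent outside the paths has $\max\{X_i,v_i(\rho(i))\}\ge U_i$, and the lemma follows.
\end{proof}

\subsection{Conclusion of the analysis}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let $(S_1^*,\dots,S_n^*)$ be an optimal allocation. Put $O_i=S_i^*\cap\cG'$ and $k_i=|S_i^*\cap\cH|$. If $k_i>0$, let $\pi(i)$ be the item of $S_i^*\cap\cH$ with the largest value for $i$. Define $U_i$ as in Lemma~\ref{lem:rematch}. The algorithm's matching $\phi$ is at least as good as the matching $\rho$ of that lemma, so by monotonicity
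\[
\ALG\ge\Big(\prod_iU_i\Big)^{1/n}.
\]

Condition on an outcome $(z,p)$ of Phase II for which the guarantee of Theorem~\ref{thm:frac} holds. We have $F_i(z_i)\le Z_iU_i$ and $h_i\le U_i$. By subadditivity,
\[
v_i(S_i^*)\le v_i(O_i)+k_iv_i(\pi(i))\le Q_iU_i,
\]
where
\[
Q_i=(1+8\epsilon)(1+\epsilon\alpha)\big(1+p(O_i)\big)Z_i+2\epsilon+k_i .
\]
Let $Q=\frac1n\sum_iQ_i$. The AM--GM inequality gives $\OPT\le Q\cdot\ALG$.

The sets $O_i$ are disjoint, so $\sum_ip(O_i)\le(1+3\epsilon)n$. Also $\sum_ik_i\le n$. By Lemma~\ref{lem:round},
\[
\E[Q]\le2(2+3\epsilon)(1+8\epsilon)(1+\epsilon\alpha)+2\epsilon+1\le(5+4\epsilon\alpha)(1+10\epsilon).
\]
By Jensen's inequality, the conditional expectation of $\ALG$ is at least $\OPT/\E[Q]$. Phase II succeeds with probability at least $1-\epsilon$, so the approximation factor is at most
\[
\frac{(5+4\epsilon\alpha)(1+10\epsilon)}{1-\epsilon}\le(5+4\epsilon\alpha)(1+12\epsilon)\le5+60\epsilon+5\epsilon\alpha .
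\]
This is at most $\alpha$, because $\alpha(1-5\epsilon)\ge(5+100\epsilon)(1-5\epsilon)\ge5+70\epsilon$.
\end{proof}

\paragraph{Parallel running time.}
Suppose that $\alpha>5$ is constant and that the oracle returns rationals of polynomial bit length. Then $C=O(\log n)$ in Lemma~\ref{lem:step}. So Phases II and III consist of polylogarithmically many stages of sampling, querying, sorting and summing.

For the two matchings, round all positive values down to powers of $1+\epsilon$. The exponents are polynomially bounded integers. For such weights, a maximum-weight perfect matching can be found in randomized polylogarithmic parallel time with polynomial work \cite{MVV87}. Lemma~\ref{lem:rematch} applies unchanged to the rounded singleton values, so each of the two roundings loses a factor of at most $1+\epsilon$. Repetition reduces the failure probability of the matching algorithm below $\epsilon$. These losses are absorbed by running the algorithm with a slightly smaller target than $\alpha$ and a sufficiently small $\eta$. Hence the whole algorithm has polylogarithmic depth and polynomial work, with each query counted as one operation.

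\section{The lower bound}

The lower bound does not restrict computation, and it allows exponentially many queries.

\begin{theorem}\label{thm:lower}
Let $n$ be sufficiently large and let $r\ge0$. Suppose that a randomized algorithm uses $r$ rounds and at most $e^{n/12}$ value queries, and is an $\alpha$-approximation on all instances with $n$ agents and $n^3$ items. Then
\[
\alpha\ge\frac{n^{1/(2r+2)}}{22\sqrt{r+2}} .
\]
\end{theorem}

As in \cite{BS18}, the valuable items are hidden under a sequence of layers, and a round of queries can uncover only one layer. Each agent has her own independent layers.

\begin{proof}
We may assume that $r+2\le2n$, since otherwise the bound is below $1$. Let
\[
q=r+1,\qquad D=n^{1/q},\qquad k=n^2,\qquad \beta=\sqrt{\frac{2(q+1)}{D}},\qquad a=\frac{2k}{\beta D}.
\]
There are $m=nk$ items. Note that $(q+1)a=\beta k$. From $D\le n$ and $q+1\le2n$ we also get $a\ge n$ and $\beta\ge n^{-1/2}$.

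\paragraph{The instance.}
Independently for each agent $i$, choose a chain $\cG=C^i_0\supseteq C^i_1\supseteq\dots\supseteq C^i_q$, where $C^i_t$ keeps each item of $C^i_{t-1}$ independently with probability $1/D$. For $1\le t\le q$, define
\[
v_i^{(t)}(S)=\min\Big\{k,\ \ \beta|S|+|S\cap C^i_t|+\sum_{s=0}^{t-1}\min\big\{a,\ |S\cap(C^i_s\setminus C^i_{s+1})|\big\}\Big\}.
\]
The valuation of agent $i$ is $v_i=v_i^{(q)}$. It is monotone and submodular, because these properties are preserved by sums and by truncation at a constant.

The function $v_i^{(t)}$ depends only on $C^i_1,\dots,C^i_t$. Call a set $S$ \emph{$(i,t)$-typical} if $\beta|S|\ge k$ or $|S\cap C^i_t|\le a$. Such a set satisfies $v_i(S)=v_i^{(t)}(S)$. In the first case, both values are $k$. In the second case, no layer inside $C^i_t$ exceeds its cap $a$, so these layers and $C^i_q$ together contribute exactly $|S\cap C^i_t|$.

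\paragraph{The optimum.}
Give agent $i$ the items that lie in $C^i_q$ and in no $C^{i'}_q$ with $i'\ne i$. Their number is binomial with mean $k(1-1/n)^{n-1}\ge k/e$. By the Chernoff bound, it is below $k/4$ with probability at most $e^{-k/60}$. Hence, for large $n$,
\[
\E[\OPT]\ge\big(1-ne^{-k/60}\big)\frac k4\ge\frac k5 .
\]

\paragraph{The algorithm.}
Fix the random choices of the algorithm. We may assume that it respects its bounds on rounds and queries, and outputs an allocation, whatever answers it receives. Consider an \emph{ideal run}, in which a query to agent $i$ in round $t$ is answered according to $v_i^{(t)}$. We regard the output bundle $S_i$ as a query to agent $i$ in round $q=r+1$.

In the ideal run, the queries of round $t$ are determined by the sets $C^{i'}_s$ with $s<t$. Condition on these sets, and consider a query $S$ to agent $i$ in round $t$ with $\beta|S|<k$. Then $|S\cap C^i_t|$ is binomial with mean at most $|S|/D\le a/2$. So $S$ fails to be $(i,t)$-typical with probability at most $e^{-a/6}\le e^{-n/6}$. For large $n$, all queries of the ideal run are therefore typical, except with probability at most
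\[
(e^{n/12}+n)\,e^{-n/6}\le n^{-1/2}\le\beta .
\]

Suppose that they are all typical. By induction on the rounds, the real run coincides with the ideal run. Each output bundle is $(i,q)$-typical, and in both cases of the definition this implies
\[
v_i(S_i)\le\beta|S_i|+(q+1)a=\beta|S_i|+\beta k .
\]
Since $\sum_i|S_i|\le nk$, the AM--GM inequality gives $\ALG\le2\beta k$. We always have $\ALG\le k$, so $\E[\ALG]\le3\beta k$.

This holds for every fixed choice of the algorithm's randomness, and hence on average. The approximation guarantee, averaged over the instances, gives $\E[\ALG]\ge\E[\OPT]/\alpha$. Therefore $\alpha\ge1/(15\beta)$, and the theorem follows because $15\sqrt2<22$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
With $m=n^3$ and $n$ large, a polynomial number of queries is at most $e^{n/12}$. Theorem~\ref{thm:lower} gives
\[
\ln n\le(r+1)\ln\big(484\,\alpha^2(r+2)\big).
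\]
If $r>\ln n$, we are done. Otherwise the last logarithm is $O(\log(\alpha\log n))$, and so $r+1=\Omega(\log n/\log(\alpha\log n))$.

It remains to exclude $r=0$. Take $n$ items and a uniformly random bijection from agents to items, and let each agent value only her own item. An algorithm that makes no queries obtains positive Nash Social Welfare with probability at most $1/n!<1/\alpha$.
\end{proof}

\section{Conclusion}

For every factor $\alpha$ between $5+\eta$ and $n$, approximating Nash Social Welfare with submodular valuations takes $\Theta(\log n/\log(\alpha\log n))$ rounds of value queries. Our algorithm does not reach factors of $5$ or less, although the lower bound applies to them. We do not know whether the factors achieved by sequential algorithms are possible in $O(\log n/\log\log n)$ rounds.

We have also treated only agents of equal weight. Our final estimate uses the fact that an optimal bundle contains one reserved item on average, and this fails for weighted averages. The adaptive complexity of weighted Nash Social Welfare remains open. So does that of deterministic algorithms, since we use randomness both to estimate gradients and to round.

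\end{document}
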